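\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\title{BB-tilting, approximation sequences and mutations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Tr}{Tr}

\newcommand{\BB}{\mathrm{BB}}
\newcommand{\gL}{\Lambda}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\numberwithin{equation}{section}

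\begin{document}

\begin{abstract}
We give a short, self-contained proof of Ladkani's criterion for the
endomorphism algebras of two objects linked by an approximation
sequence to be related by BB-tilting. It rests on one application of
Yoneda's lemma to the bimodule of morphisms that factor through the
common summand.

We also make explicit a necessary condition on loops, and recover the
applications to cluster-tilting objects in 2-Calabi-Yau categories.
\end{abstract}

\maketitle

\section*{Introduction}

The tilting modules of Brenner and Butler~\cite{BB80} are obtained from
a finite dimensional algebra by replacing one indecomposable projective
with the inverse Auslander-Reiten translate of its top.
Ladkani~\cite{Ladkani10} calls the endomorphism algebra of such a
module a BB-mutation, and compares this operation with the exchange of
a summand of an object in an additive category.

Let $X \xrightarrow{f} B \xrightarrow{g} Y$ be an
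$\add M$-approximation sequence with indecomposable ends, and let $\gL$
and $\gL'$ be the endomorphism algebras of $U = M \oplus X$ and
$U' = M \oplus Y$. The main theorem of that
paper~\cite[Theorem~4.2]{Ladkani10} says that $\gL'$ is the BB-mutation
of $\gL$ exactly when both $\gL$ and $\gL'^{op}$ admit a BB-mutation at
the exchanged vertex. It also expresses this by the injectivity of the
maps $f_* = \Hom(U,f)$ and $g^* = \Hom(g,U')$.

The original proof compares BB-tilting modules with two-term tilting
complexes, takes the computation of the endomorphism algebra from Hu
and Xi~\cite[Lemma~3.4]{HuXi08}, and obtains the converse from the
involutivity of BB-mutation. The result of Hu and Xi has since been
extended to subrings by H.~Chen and Xi~\cite[Proposition~2.4]{ChenXi15}
and to quotient rings by Y.~Chen and Hu~\cite[Theorem~3.2]{ChenHu14}.
In all three papers one builds a homomorphism out of a ring of chain
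maps, determines its image, and matches its kernel with the
null-homotopic maps.

The proof given here needs neither chain maps nor involutivity. The
morphisms $U \to U'$ that factor through $\add M$ form a
$\gL'$-$\gL$-bimodule $T$, so a ring homomorphism
$\gL' \to \End_\gL(T)$ is present from the start. In
Section~\ref{sec:bimod} we apply $\Hom_\gL(-,T)$ to a presentation of
$T$. What comes out is one of the exact sequences in the hypothesis,
and it shows that
\[
\End_\gL(T) \simeq \gL'/\ker g^*
\]
and that $T$ is tilting when $f_*$ is injective. In
Section~\ref{sec:endo} the theorem follows by passing to the opposite
category and comparing dimensions. Section~\ref{sec:2CY} deduces the
consequences for 2-Calabi-Yau categories.

Several ingredients come from earlier work. As a right module, $T$ is
the one used in~\cite{HuXi08} and~\cite{ChenXi15}, and Hu and Xi
remark that its endomorphism ring is easy to compute for
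Auslander-Reiten sequences. The ideal $\ker g^*$ is the ghost ideal
of~\cite{ChenHu14}, and the quotient by it already occurs there as the
endomorphism ring of a tilting complex. The computation of a transpose
in Lemma~\ref{l:BB} is standard, see~\cite[\S4]{HuXi08},
\cite[Lemma~2.7]{Ladkani10} and~\cite[Lemma~4.1]{PYZ12}. For
cluster-tilting modules, the use of the whole of $\Hom(U,U')$ as a
tilting module goes back to~\cite{GLS06,Iyama07}. Our contribution is
the shorter argument, which quotes none of these results.

One point in the statement needs care. BB-mutation is only defined at
vertices without loops. The injectivity condition, as printed
in~\cite[Theorem~4.2(b)]{Ladkani10}, does not mention loops, although
its proof relies on their absence. Example~\ref{ex:loop} shows that
they have to be excluded there, and we prove that excluding them for
$\gL$ alone is enough. The equivalence of the other two conditions, and
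the derived equivalence, are proved with no assumption on loops.

\section{Preliminaries}
\label{sec:pre}

We work over an algebraically closed field $K$ and write
$D = \Hom_K(-,K)$. Modules are finite dimensional, and are right
modules unless stated otherwise. Morphisms are composed from right to
left.

\subsection{BB-tilting modules}

Let $A$ be a basic finite dimensional algebra, with simple modules
$S_i$ and projective covers $P_i$. A module $T$ is \emph{tilting} if
$\pd T \leq 1$, $\Ext^1_A(T,T) = 0$, and there is an exact sequence
$0 \to A \to T^0 \to T^1 \to 0$ with $T^0, T^1 \in \add T$. The last
condition forces $T$ to be faithful. For such $T$, the functor
$\RHom_A(T,-)$ is an equivalence $\cD^b(A) \to \cD^b(\End_A T)$,
see~\cite{CPS86,Happel88}. We use this theorem only for assertions
about derived categories.

For a module $N$, the module $\tau^{-1}N = \Tr DN$ is the cokernel of
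$\Hom_{A^{op}}(d,A)$, where $d$ is a minimal projective presentation of
the left module $DN$.

\begin{defn}[{\cite[Definitions~1.1 and~3.1]{Ladkani10}}]
For a vertex $k$ of the quiver of $A$, put
\[
T^{\BB}_k(A) = \tau^{-1}S_k \oplus \bigoplus_{i \neq k} P_i ,
\qquad
\mu^{\BB}_k(A) = \End_A T^{\BB}_k(A) .
\]
This module and this algebra are said to be \emph{defined} if there is
no loop at $k$ and $T^{\BB}_k(A)$ is tilting.
\end{defn}

\subsection{Approximations}

Let $\cC$ be a $K$-linear, $\Hom$-finite additive category with split
idempotents, and fix $M \in \cC$. We write $\cC(V,W)$ for the space of
morphisms $V \to W$, and $[V,W]$ for the subspace of those that factor
through an object of $\add M$. The two coincide when $V$ or $W$ lies in
$\add M$.

Let $B \in \add M$. A morphism $f : X \to B$ is a \emph{left
$\add M$-approximation} if $[X,W] = \cC(B,W)f$ for all $W$. It is
\emph{minimal} if every $b \in \End B$ with $bf = f$ is invertible.
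Dually, $g : B \to Y$ is a \emph{right $\add M$-approximation} if
$[W,Y] = g\,\cC(W,B)$ for all $W$, and is minimal if $gb = g$ forces
$b$ to be invertible.

Let $U \in \cC$ and $\gL = \End U$. For $V \in \add U$ and any $W$,
composition gives Yoneda isomorphisms
\begin{equation} \label{e:Yoneda}
\begin{aligned}
{[V,W]} &\xrightarrow{\ \sim\ }
  \Hom_\gL\bigl(\cC(U,V),[U,W]\bigr), \\
\cC(W,V) &\xrightarrow{\ \sim\ }
  \Hom_{\gL^{op}}\bigl(\cC(V,U),\cC(W,U)\bigr).
\end{aligned}
\end{equation}
Indeed, both maps are natural in $V$, and for $V = U$ they are the
identification of a module $N$ with $\Hom(\gL,N)$.

Suppose that $U = M \oplus X$ is basic with $X$ indecomposable, and let
$J$ be the radical of $\End X$. Then $[X,X] \subseteq J$, and the
number of loops at the vertex of $X$ in the quiver of $\gL$ is the
dimension of $J/(J^2 + [X,X])$. Since $J$ is nilpotent of codimension
one,
\begin{equation} \label{e:loop}
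\text{there is no loop at $X$} \iff \End X = K \cdot 1_X \oplus [X,X] .
\end{equation}

\section{The bimodule of an approximation sequence}
\label{sec:bimod}

\subsection{The setting}
\label{ssec:setting}

The following data are those of~\cite[Theorem~4.2]{Ladkani10}. Let
$M = U_1 \oplus \dots \oplus U_{n-1}$ be a sum of pairwise
non-isomorphic indecomposables of $\cC$, and let $X$, $Y$ be
indecomposables outside $\add M$. Put
\[
U = M \oplus X, \quad U' = M \oplus Y, \quad
\gL = \End U, \quad \gL' = \End U' .
\]
The vertex of $X$ in the quiver of $\gL$, and that of $Y$ in the quiver
of $\gL'$, are both labelled $n$. We are given morphisms
$X \xrightarrow{f} B \xrightarrow{g} Y$ such that:
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item
$f$ is a minimal left, and $g$ a minimal right, $\add M$-approximation;

\item
both of the sequences
\begin{gather*}
\cC(U,X) \xrightarrow{f_*} \cC(U,B) \xrightarrow{g_*} \cC(U,Y), \\
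\cC(Y,U') \xrightarrow{g^*} \cC(B,U') \xrightarrow{f^*} \cC(X,U')
\end{gather*}
are exact.
\end{enumerate}
By additivity, (ii) remains true when $U$ is replaced by an object of
$\add U$, or $U'$ by an object of $\add U'$. In particular $gf = 0$.
The setting is self-dual: passing to $\cC^{op}$ interchanges $\gL$ with
$\gL'^{op}$, and $f_*$ with $g^*$.

\subsection{Tilting and endomorphisms}

Consider the $\gL'$-$\gL$-bimodule
\[
T = [U,U'] = \cC(U,M) \oplus \im g_* ,
\]
where the decomposition is one of right $\gL$-modules. Put
$\bar B = M \oplus B$, and let $\bar f = \binom{0}{f} : X \to \bar B$
and $\bar g = 1_M \oplus g : \bar B \to U'$. The sequences
\begin{gather}
\cC(U,X) \xrightarrow{\bar f_*} \cC(U,\bar B)
  \xrightarrow{\bar g_*} T \to 0 , \label{e:pres} \\
\gL' \xrightarrow{\bar g^*} \cC(\bar B,U')
  \xrightarrow{\bar f^*} [X,U'] \to 0 \label{e:copres}
\end{gather}
are exact in the middle by~(ii) and on the right by~(i). Regarding
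$\cC(U,X)$ as a summand of $\gL$ and $\cC(Y,U')$ as a summand of
$\gL'$, we have $\ker \bar f_* = \ker f_*$ and
$\ker \bar g^* = \ker g^*$.

\begin{prop} \label{p:T}
In the above setting:
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item
Left multiplication $\rho : \gL' \to \End_\gL(T)$ is a surjective
algebra homomorphism with kernel $\ker g^*$.

\item
$T$ is a tilting $\gL$-module if and only if $f_*$ is injective.
\end{enumerate}
\end{prop}
\begin{proof}
Apply $\Hom_\gL(-,T)$ to~\eqref{e:pres}. By~\eqref{e:Yoneda}, the
result is an exact sequence
\begin{equation} \label{e:End}
0 \to \End_\gL(T) \xrightarrow{\iota} \cC(\bar B,U')
\xrightarrow{\bar f^*} [X,U'] ,
\end{equation}
where $\iota(\varphi)$ is characterized by
$\iota(\varphi)u = \varphi(\bar g u)$ for all $u : U \to \bar B$. Thus
$\iota\rho(c) = c\bar g$, that is, $\iota\rho = \bar g^*$.
By~\eqref{e:copres} and~\eqref{e:End}, the maps $\iota\rho$ and $\iota$
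have the same image. As $\iota$ is injective, (a) follows.

If $f_*$ is injective, then~\eqref{e:pres} is a projective resolution.
So $\pd T \leq 1$, and $\Ext^1_\gL(T,T)$ is the cokernel of $\bar f^*$
in~\eqref{e:End}, which is zero by~\eqref{e:copres}. Adding $\cC(U,M)$
to the first two terms of~\eqref{e:pres} gives an exact sequence
$0 \to \gL \to \cC(U,M \oplus \bar B) \to T \to 0$ with middle term in
$\add T$. Hence $T$ is tilting.

Conversely, the restriction to $X$ of any element of $T$ factors
through $f$, so $\ker f_*$ annihilates $T$. If $T$ is tilting, it is
faithful, and therefore $\ker f_* = 0$.
\end{proof}

\subsection{Vertices without loops}

\begin{lemma} \label{l:BB}
If $\gL$ has no loop at $n$, then
$T \simeq \tau^{-1}S_n \oplus \bigoplus_{i<n} P_i$ as $\gL$-modules.
\end{lemma}
\begin{proof}
The map $\cC(f,U) : \cC(B,U) \to \cC(X,U)$ has image
$\cC(X,M) \oplus [X,X]$, of codimension one by~\eqref{e:loop}. It is
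therefore a projective presentation of $DS_n$, the top of $\cC(X,U)$,
and this presentation is minimal because $f$ is. By~\eqref{e:Yoneda},
the functor $\Hom_{\gL^{op}}(-,\gL)$ turns it into $f_*$. Hence
$\tau^{-1}S_n \simeq \coker f_* \simeq \im g_*$, while
$\cC(U,M) = \bigoplus_{i<n} P_i$.
\end{proof}

\begin{lemma} \label{l:loop}
If $\gL$ has no loop at $n$ and $g^*$ is injective, then $\gL'$ has no
loop at $n$.
\end{lemma}
\begin{proof}
Let $c \in \End Y$. By~(i) we have $cg = gb$ for some $b \in \End B$.
Then $gbf = 0$, so~(ii) gives $bf = fa$ with $a \in \End X$.
By~\eqref{e:loop} we can write $a = \lambda + hf$ with $\lambda \in K$
and $h : B \to X$. Now $(b - \lambda - fh)f = 0$, so~(ii) gives
$b - \lambda - fh = ug$ with $u : Y \to B$. Composing with $g$ yields
$(c - \lambda)g = gug$. Since $g^*$ is injective, $c = \lambda + gu$,
and~\eqref{e:loop} applies.
\end{proof}

\section{Mutations of endomorphism algebras}
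\label{sec:endo}

We can now prove~\cite[Theorem~4.2]{Ladkani10}, with the condition on
loops written out in~(b).

\begin{thm} \label{t:main}
In the setting of Section~\ref{ssec:setting}, these conditions are
equivalent:
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item
$T^{\BB}_n(\gL)$ and $T^{\BB}_n(\gL'^{op})$ are both defined.

\item
$f_*$ and $g^*$ are injective, and $\gL$ has no loop at $n$.

\item
$\mu^{\BB}_n(\gL)$ is defined and is isomorphic to $\gL'$.
\end{enumerate}
Whenever $f_*$ and $g^*$ are injective, with or without loops, $\gL$
and $\gL'$ are derived equivalent.
\end{thm}
\begin{proof}
Lemma~\ref{l:BB} and Proposition~\ref{p:T}(b), applied in $\cC$ and in
$\cC^{op}$, give
\begin{align*}
T^{\BB}_n(\gL) \text{ is defined}
&\iff \text{$f_*$ is injective and $\gL$ has no loop at $n$}, \\
T^{\BB}_n(\gL'^{op}) \text{ is defined}
&\iff \text{$g^*$ is injective and $\gL'$ has no loop at $n$}.
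\end{align*}
Together with Lemma~\ref{l:loop}, this shows that (a) and (b) are
equivalent.

To compare (b) and (c), we may assume that $T^{\BB}_n(\gL)$ is defined,
since each of them implies it. Then (b) just says that $\ker g^* = 0$,
and Lemma~\ref{l:BB} and Proposition~\ref{p:T}(a) give
\begin{equation} \label{e:quot}
\mu^{\BB}_n(\gL) \simeq \End_\gL(T) \simeq \gL'/\ker g^* .
\end{equation}
As $\gL'$ is finite dimensional, this quotient is isomorphic to $\gL'$
if and only if $\ker g^* = 0$.

Finally, if $f_*$ and $g^*$ are injective, then $T$ is a tilting module
with endomorphism algebra $\gL'$, by Proposition~\ref{p:T}.
\end{proof}

\begin{remark}
The isomorphism in~(c) is not required to respect the labels of the
vertices. In fact, the proof shows that it suffices for the two
algebras to have the same dimension, and then $\rho$ is an isomorphism
that does respect the labels. Since (a) is self-dual, the three
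conditions are also equivalent to
$\mu^{\BB}_n(\gL'^{op}) \simeq \gL^{op}$.
\end{remark}

The last clause of~(b) does not follow from the rest of~(b).

\begin{example} \label{ex:loop}
Let $\cC$ be the category of modules over $M = K[x]/(x^4)$, and let
$X = Y = M/x^2M$. In the exact sequence
\[
0 \to X \xrightarrow{\ f\ } M \xrightarrow{\ g\ } Y \to 0 ,
\qquad f(1) = x^2, \quad g(1) = 1,
\]
$f$ is an injective envelope and $g$ is a projective cover. So (i) and
(ii) hold, and $f_*$ and $g^*$ are injective. Every map $X \to M$ has
its image in $x^2M$, which every map $M \to X$ kills. Hence
$[X,X] = 0$, whereas $\End X$ has dimension $2$. By~\eqref{e:loop}
there is a loop at $X$, so (a) and (c) fail.
\end{example}

\section{Applications to 2-Calabi-Yau categories}
\label{sec:2CY}

Suppose in addition that $\cC$ is a 2-Calabi-Yau triangulated category,
or a Frobenius category with 2-Calabi-Yau stable category. Let
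$U = M \oplus X$ be a basic cluster-tilting object with $X$
indecomposable, and not projective in the Frobenius case.
By~\cite{BIRS09,IY08}, there is a unique indecomposable
$Y \not\simeq X$ for which $U' = M \oplus Y$ is basic cluster-tilting,
and there are triangles, respectively short exact sequences,
\begin{equation} \label{e:exch}
X \xrightarrow{f} B \xrightarrow{g} Y , \qquad
Y \xrightarrow{f'} B' \xrightarrow{g'} X
\end{equation}
that satisfy condition~(i). They satisfy~(ii) as well, by the exactness
properties of $\Hom$. We keep the notation $\gL$, $\gL'$ and $n$.

\subsection{Triangulated categories}

The equivalence of (a) and (c) in Theorem~\ref{t:main}, for the first
triangle in~\eqref{e:exch}, is the criterion for good mutations.

\begin{cor}[{\cite[Theorem~5.3]{Ladkani10}}]
Let $\cC$ be triangulated. Then $\gL' \simeq \mu^{\BB}_n(\gL)$ if and
only if $T^{\BB}_n(\gL)$ and $T^{\BB}_n(\gL'^{op})$ are both defined.
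\end{cor}

When only $T^{\BB}_n(\gL)$ is defined, \eqref{e:quot} identifies
$\mu^{\BB}_n(\gL)$ with a quotient of $\gL'$.

\subsection{Frobenius categories}

If $\gL$ has no loop at $n$, the two-term complexes
of~\cite[\S1.2]{Ladkani10} are
\begin{align*}
T^-_n &= \cC(U,M) \oplus
  \bigl(\cC(U,X) \xrightarrow{f_*} \cC(U,B)\bigr), \\
T^+_n &= \cC(U,M) \oplus
  \bigl(\cC(U,B') \xrightarrow{g'_*} \cC(U,X)\bigr),
\end{align*}
with $\cC(U,X)$ in degree $-1$ and $1$ respectively, and the other
terms in degree $0$. When they are tilting complexes, their
endomorphism algebras are the negative and positive mutations
$\mu^-_n(\gL)$ and $\mu^+_n(\gL)$.

\begin{cor}[{\cite[Theorem~5.1]{Ladkani10}}]
Let $\cC$ be Frobenius, and suppose that $\gL$ has no loop at $n$. Then
$\mu^{\BB}_n(\gL)$, $\mu^-_n(\gL)$ and $\mu^+_n(\gL)$ are all defined
and isomorphic to $\gL'$.
\end{cor}
\begin{proof}
Here $f$, $f'$ are monomorphisms and $g$, $g'$ are epimorphisms.
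Theorem~\ref{t:main} settles $\mu^{\BB}_n(\gL)$, and also
$\mu^-_n(\gL)$, because $T^-_n$ is a projective resolution of $T$.

By Proposition~\ref{p:T} for the second sequence in~\eqref{e:exch},
$T' = [U',U]$ is a tilting $\gL'$-module with endomorphism algebra
$\gL$. So the equivalence $\RHom_{\gL'}(T',-)$ sends $[U',V]$ to
$\cC(U,V)$, naturally in $V \in \add U$. The exact sequence
\[
0 \to \cC(U',Y) \to [U',B'] \xrightarrow{g'_*} [U',X] \to 0
\]
then shows that it sends $\gL' = [U',M] \oplus \cC(U',Y)$ to $T^+_n$.
Hence $T^+_n$ is a tilting complex with endomorphism algebra $\gL'$.
\end{proof}

\end{document}
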